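\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
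\title{Powers of sequences and the order of recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the orders of recurrence of the powers of a set of integers can be prescribed at will. For every function $L\colon\N\to\{0,1,\ldots,\infty\}$ there is a set whose $k$-th powers form a set of $\ell$-recurrence exactly when $\ell\leq L(k)$. In particular, a set can be good for $\ell$-recurrence for every $\ell$ while its squares are good neither for single recurrence nor for topological double recurrence. We also show that the good powers can be prescribed for an arbitrary polynomial pattern. These results answer two questions of Frantzikinakis, Lesigne and Wierdl, and a chromatic question of Brown, Graham and Landman.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Motivation, historical remarks}

In 1978, S\'ark\"ozy (\cite{Sa}) proved that a set of integers with positive upper density contains two elements that differ by a nonzero square. Bergelson and Leibman (\cite{BL}) later showed that the common difference in Szemer\'edi's theorem can be taken to be a $k$-th power, for any given $k$. In these problems, then, $\N$ and its powers behave alike. One may ask how much of this survives when we compare an arbitrary set $R\subset\N$ with its powers $R^k=\{r^k\colon r\in R\}$.

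Call $S\subset\Z$ {\it $\ell$-intersective} if every set of positive upper density contains an arithmetic progression of length $\ell+1$ with difference in $S\setminus\{0\}$. Extending an example of Bergelson and H\aa land (\cite{BH}), Frantzikinakis, Lesigne and Wierdl (\cite{FLW2}) proved the following. Given $\ell\in\N$ and $E\subset\N$, there is a set $R$ such that $R^k$ is $\ell$-intersective precisely for $k\in E$.

Their theorem deals with one value of $\ell$ at a time, and there is a reason for this. If $R$ is $\ell$-intersective, then $R^2,\ldots,R^\ell$ are sets of recurrence for all rotations on tori (\cite{FLW1}). So the powers are not entirely unrelated, and the obstructions used in \cite{FLW2} are no longer available when $\ell$ varies. It is asked in \cite[Question~2]{FLW2} whether $R^2$ must be $\ell$-intersective for every $\ell$ whenever $R$ is. A chromatic form of this question goes back to Brown, Graham and Landman (\cite{BGL}, see also \cite{F1}): if $R$ is {\it large}, meaning that every finite coloring has arbitrarily long monochromatic progressions with difference in $R$, must $R^2$ be large?

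The closest earlier result is due to Griesmer (\cite{Gri}), who constructed a $2$-intersective set $R$ for which $R^2$ is not $1$-intersective. He left open whether $R^\ell$ is $1$-intersective for every $\ell$-intersective $R$ when $\ell\geq3$ (see also \cite[Problem~5]{F2}). He also left open whether $R^2$ is $1$-intersective when $R$ is $\ell$-intersective for every $\ell$. We show that there is no constraint of any such kind.

\begin{bigthm}\label{T:A}
Let $L\colon\N\to\{0,1,\ldots,\infty\}$ be any function.

There exists $R\subset\N$ such that, for all $k,\ell\in\N$, the set $R^k$ is $\ell$-intersective if and only if $\ell\leq L(k)$. Moreover, if $\ell>L(k)$ and $\ell\geq2$, then some finite coloring of $\Z$ has no monochromatic progression of length $\ell+1$ with difference in $R^k$.
\end{bigthm}

Taking $L=\infty$ on $E$ and $L=0$ elsewhere, we get one set that works in the theorem of \cite{FLW2} for all $\ell$ at once. The case $E=\{1\}$ answers all the questions above in the negative. In the next section we pass to ergodic theory and state our results for general polynomials.

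\section{Main results}

\subsection{The order of recurrence of polynomial images}
A {\it system} is a probability space $(X,\mu)$ with an invertible measure preserving map $T$. A set $S\subset\Z$ is a {\it set of $\ell$-recurrence} if, for every system and every $A$ with $\mu(A)>0$, some nonzero $n\in S$ satisfies $\mu(A\cap T^{-n}A\cap\cdots\cap T^{-\ell n}A)>0$. This is equivalent to being $\ell$-intersective (see \cite[Section~2]{FLW2}).

Let $\bP$ be the set of nonzero integer polynomials with zero constant term. Theorem~\ref{T:A} is a special case of the next result.

\begin{thmAp}
Let $L\colon\bP\to\{0,1,\ldots,\infty\}$ take equal values on proportional polynomials.

There exists $R\subset\N$ such that, for all $p\in\bP$ and $\ell\in\N$, the set $p(R)$ is a set of $\ell$-recurrence if and only if $\ell\leq L(p)$. Moreover, if $\ell>L(p)$ and $\ell\geq2$, then some finite coloring of $\Z$ has no monochromatic progression of length $\ell+1$ with difference in $p(R)\setminus\{0\}$.
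\end{thmAp}

The condition on $L$ is necessary, by Lemma~\ref{L:easy} below.

\subsection{Good and bad powers for polynomial patterns}
\begin{definition}
A {\it pattern} is a finite set $\cP=\{p_0,\ldots,p_m\}$ with $m\geq1$, $p_0=0$ and $p_1,\ldots,p_m\in\bP$ distinct. A set $R\subset\N$ is {\it good for $\cP$} if, for every system and every $A$ with $\mu(A)>0$, infinitely many $n\in R$ satisfy
\begin{equation}\label{E:rec}
\mu\big(T^{-p_0(n)}A\cap\cdots\cap T^{-p_m(n)}A\big)>0.
\end{equation}
Otherwise $R$ is {\it bad for $\cP$}. It is {\it chromatically bad for $\cP$} if, for some finite coloring of $\Z$, only finitely many $n\in R$ admit a monochromatic set $\{x+p(n)\colon p\in\cP\}$.
\end{definition}

Our second result gives a positive answer to \cite[Question~3]{FLW2}. For recurrence restricted to Weyl systems, different patterns have been compared by Hern\'andez (\cite{He}).

\begin{bigthm}\label{T:B}
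Let $\cP$ be a pattern and $E\subset\N$.

There exists $R\subset\N$ such that, for $k\in\N$, the set $R^k$ is good for $\cP$ if and only if $k\in E$.
\end{bigthm}

Call a pattern {\it independent} if its nonzero members are linearly independent. Among such patterns only the trivial implications hold. For patterns of monomials of a fixed size this is \cite[Theorem~C]{FLW2}.

\begin{bigthm}\label{T:C}
Let $\fG$ be any collection of independent patterns.

There exists $R\subset\N$ that is good for an independent pattern $\cQ$ if and only if $\cQ\subset c(\cP-p)$ for some $\cP\in\fG$, $p\in\cP$ and nonzero $c\in\Q$.
\end{bigthm}

\subsection{Separating patterns by their directions}
All these results come from one construction. Write $\cA_\ell(p)=\{0,p,\ldots,\ell p\}$. Let $D(\cP)$, the set of {\it directions} of $\cP$, consist of those $q\in\bP$ that are proportional to a difference of two members of $\cP$.

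\begin{bigthm}\label{T:D}
One can assign a set $R_\cP\subset\N$ to every pattern $\cP$ so that:

$(i)$ $R_\cP$ is good for $\cP$.

$(ii)$ For every $q\in\bP$, the set $S_q=\bigcup_{\cP\colon q\notin D(\cP)}R_\cP$ is bad for $\{0,q\}$ and chromatically bad for $\{0,q,2q\}$.

$(iii)$ If $\cP=\cA_\ell(p)$, then $R_\cP$ is chromatically bad for $\cA_{\ell+1}(p)$.
\end{bigthm}

Part $(ii)$ is sharp, since a set that is good for $\cP$ is good for $\{0,q\}$ for every $q\in D(\cP)$.

The obstructions to recurrence that we use are known. The one in $(iii)$ is from \cite{FLW1}. Those in $(ii)$ are the Hamming balls of K\v{r}\'{\i}\v{z} (\cite{Kr}) and a variant of a recent example of Alweiss (\cite{Al}, see also \cite{Gr}). The plan of pulling a Hamming ball back by a polynomial, and then gluing finite pieces, is Griesmer's.

What is new is Proposition~\ref{P:main}, which shows that such pull-backs are recurrent for $\cP$, uniformly over all systems. Griesmer obtained this for the pattern $\{0,n,2n\}$ and squares by a Fourier computation on affine systems. We use instead the pairwise independence of a joining of nilsystems, together with the inverse theorem for the Gowers norms.

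\bigskip
{\bf Notation:} We write $Tf=f\circ T$ and $e(x)=e^{2\pi ix}$. The symbol $\|x\|$ is the distance from $x$ to $\Z$, and $|v|_1$ is the $\ell^1$ norm of $v\in\R^d$. We abbreviate $\lim_{N\to\infty}\frac1N\sum_{n=1}^N$ to $\E_n$. Numbered statements of \cite{FLW2} are quoted from the arXiv version.

\section{Background in ergodic theory}

\subsection{Seminorms and characteristic factors}
For a bounded real function $f$ on an ergodic system, the seminorms of Host and Kra (\cite{HK}) are given by $\nnorm f_1=|\int f\,d\mu|$ and
$$
\nnorm f_{m+1}^{2^{m+1}}=\E_n\nnorm{f\cdot T^nf}_m^{2^m}.
$$
They increase with $m$, and $\nnorm f_m\leq\|f\|_{L^{2^m}}$. By \cite[Section~13]{HK}, $\nnorm f_m^{2^m}$ is the limit of the averages of
\begin{equation}\label{E:cube}
\int\prod_{\omega\in\{0,1\}^m}T^{\omega\cdot h}f\,d\mu
\end{equation}
over $h$ in any sequence of boxes of $\Z^m$ whose sides tend to infinity. The seminorm $\nnorm\cdot_{s+1}$ determines a factor $\cZ_s$, which is an inverse limit of ergodic $s$-step nilsystems (\cite{HK}).

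\begin{theorem}[\cite{L2}, \cite{F1}; see {\cite[Proposition~4.2]{FLW2}}]\label{T:char}
For every pattern $\cP$ there is $s\in\N$ such that, for every ergodic system and every bounded $f$,
$$
\E_n\Big|\int\prod_{p\in\cP}T^{p(n)}f\,d\mu-\int\prod_{p\in\cP}T^{p(n)}\E(f|\cZ_s)\,d\mu\Big|=0.
$$
If $\cP=\cA_\ell(p)$, one can take $s=\ell$.
\end{theorem}

(For $\ell=1$ the last assertion follows from the spectral theorem and Weyl's equidistribution theorem.)

\subsection{Nilsystems}
An {\it $s$-step nilmanifold} is a quotient $X=G/\Gamma$ of a nilpotent Lie group of step at most $s$ by a discrete cocompact subgroup. With its Haar measure and a translation $T_b\colon x\mapsto bx$, it is a {\it nilsystem}. We use the following standard facts (\cite{AGH}, \cite{L3}).

Every orbit closure is again a nilsystem, of no larger step. An ergodic nilsystem is minimal and uniquely ergodic. Its finitely many connected components are permuted cyclically, and every nonzero power of $T_b$ that preserves a component is uniquely ergodic on it. If $G$ is connected, then some $b\in G$ acts ergodically.

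A {\it polynomial sequence} in $G$ is a map $g(n)=a_1^{u_1(n)}\cdots a_j^{u_j(n)}$, $n\in\Z^t$, with $a_i\in G$ and integer polynomials $u_i$. A sequence is {\it well distributed} if it is equidistributed along every F\o lner sequence.

\begin{theorem}[{\bf Leibman} \cite{L3}, \cite{L4}]\label{T:L}
Let $g\colon\Z^t\to G$ be a polynomial sequence and $x\in X=G/\Gamma$.

$(i)$ There is a closed connected subgroup $H\leq G$ such that, for all sufficiently divisible $r$ and on each coset of $r\Z^t$, the sequence $g(n)x$ is well distributed in a closed orbit of $H$.

$(ii)$ Suppose that $X$ is connected and $t=1$, and let $G_0$ be the identity component of $G$. Then $g(n)x$ is equidistributed in $X$ if and only if its projection is equidistributed in $G/[G_0,G_0]\Gamma$.
\end{theorem}

In \cite{L4}, part $(i)$ is stated for one subgroup of finite index. It passes to smaller ones because a connected nilmanifold is not a finite union of proper sub-nilmanifolds. By $(i)$, every ergodic invariant measure of a nilsystem is an average of the Haar measures of finitely many closed orbits of one closed connected subgroup.

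\begin{theorem}[{\bf Frantzikinakis \& Kra} \cite{FK}]\label{T:FK}
If $G/\Gamma$ is a connected $\ell$-step nilmanifold and $G_0$ is Abelian, then every translation on it is topologically conjugate to an affine map $x\mapsto Ax+a$ of a torus with $(A-I)^\ell=0$.
\end{theorem}

\subsection{The inverse theorem}
For a real function $a$ on $[N]=\{1,\ldots,N\}$, the quantity $\|a\|_{U^m[N]}^{2^m}$ is the average of $\prod_{\omega\in\{0,1\}^m}a(n+\omega\cdot h)$ over all $(n,h)\in\Z\times\Z^m$ for which every argument lies in $[N]$.

\begin{theorem}[{\bf Green, Tao \& Ziegler} \cite{GTZ}]\label{T:GTZ}
For $m\geq2$ and $\varepsilon>0$ there are $c>0$, a nilsystem $(Y,S)$, and a compact set $\mathcal F\subset C(Y)$ of functions bounded by $1$, with the following property. If $a\colon[N]\to[-1,1]$ satisfies $\|a\|_{U^m[N]}\geq\varepsilon$, then for some $y\in Y$ and $\Phi\in\mathcal F$ we have
$$
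\Big|\frac1N\sum_{n=1}^Na(n)\Phi(S^ny)\Big|\geq c.
$$
\end{theorem}

In \cite[Theorem~1.3]{GTZ} the correlating sequence is $F(g^nx)$. Here $F$ is bounded by $1$ and has bounded Lipschitz constant, $g\in G'$ is arbitrary, and $G'/\Gamma'$ is one of finitely many nilmanifolds with $G'$ connected and simply connected. Taking a product, we may use a single one.

The form above follows by a standard lifting (compare \cite[Appendix~C]{GTZ}). Let $\tilde G$ be the Lie group of sequences $n\mapsto g_0g_1^ng_2^{\binom n2}\cdots$, with $g_0\in G'$ and $g_i$ in the $i$-th term of the lower central series for $i\geq1$. The $\Gamma'$-valued sequences form a cocompact lattice $\tilde\Gamma$, and the shift $S$ is a unipotent automorphism preserving $\tilde\Gamma$. Thus $S$ is a translation on the nilmanifold $Y=\tilde G/\tilde\Gamma=(\tilde G\rtimes\Z)/(\tilde\Gamma\rtimes\Z)$. Evaluation at $0$ maps $Y$ continuously to $G'/\Gamma'$, and every orbit $(g^nx)$ is the image of an $S$-orbit. Compactness of $\mathcal F$ comes from the Arzel\`a--Ascoli theorem.

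\section{Good and bad polynomials for sets of recurrence}

In this section we prove the main theorems modulo a recurrence result, whose proof is given in Section~\ref{S:proof}.

\subsection{Blocking sets}
Say that $B\subset\N$ is {\it $\delta$-good for $\cP$} if, for every system and every $A$ with $\mu(A)\geq\delta$, some $n\in B$ satisfies \eqref{E:rec}. By Lemma~\ref{L:compact} of the Appendix, such a set has a finite $\delta$-good subset.

\begin{definition}
An open set $U\subset\T^d$ is {\it $k$-blocking} if it meets the image of every linear subspace of $\R^d$ of codimension at most $k$.
\end{definition}

A product of $k$-blocking sets is $k$-blocking. Indeed, intersect the given subspace with each factor, choose a suitable vector in each intersection, and add these vectors.

\begin{proposition}\label{P:main}
For every pattern $\cP$ and $\delta>0$ there is $k=k(\cP,\delta)\in\N$ with the following property. Let $d\geq0$, let $q_1,\ldots,q_d\in\bP\setminus D(\cP)$, not necessarily distinct, and let $1,\beta,\alpha_1,\ldots,\alpha_d$ be rationally independent. Let $U\subset\T^d$ be $k$-blocking, let $M\in\N$, and put
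$$
B=\{n\in M\N\colon(q_1(n)\alpha_1,\ldots,q_d(n)\alpha_d)\in U\}.
$$
If $\cP=\cA_\ell(p)$, keep in $B$ only those $n$ with $\|p(n)^{\ell+1}\beta\|\geq1/4$. Then $B$ is $\delta$-good for $\cP$.
\end{proposition}

The essential point is that $k$ does not depend on $d$. We apply the proposition to two kinds of open subsets of $\T^d$:
\begin{align*}
U(d,k)&=\big\{u\colon\|u_j-\tfrac12\|<\tfrac1{10d}\text{ for all but at most }k\text{ indices }j\big\},\\
U'(d)&=\Big\{u\colon\|u_j-\tfrac12\|^2+\sum_{j'\neq j}\|u_{j'}\|^2<10^{-3}\text{ for some }j\Big\}.
\end{align*}

\begin{lemma}\label{L:block}
If $d>250k$, then $U(d,k)$ and $U'(d)$ are $k$-blocking.
\end{lemma}
\begin{proof}
Let $V\subset\R^d$ have codimension at most $k$. Its projection to some $d-k$ coordinates is onto, so $V$ contains a vector with $d-k$ coordinates equal to $1/2$. This deals with $U(d,k)$.

For the standard basis $(e_j)$ we have $\sum_j\operatorname{dist}(e_j,V)^2=\operatorname{codim}V\leq k$. Hence $\operatorname{dist}(e_j/2,V)^2\leq k/(4d)<10^{-3}$ for some $j$, which deals with $U'(d)$.
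\end{proof}

We also record some elementary facts.

\begin{lemma}\label{L:easy}
$(a)$ Finite sets are chromatically bad, and chromatically bad sets are bad. Badness and chromatic badness are both preserved by finite unions and by enlarging the pattern.

$(b)$ For $p\in\cP$ and $a\in\Z\setminus\{0\}$, the patterns $\cP$, $\cP-p$ and $a\cP$ have the same good sets. A set that is chromatically bad for $\cP$ is chromatically bad for $a\cP$.

$(c)$ $R$ is good for $\cA_\ell(p)$ if and only if $p(R)$ is a set of $\ell$-recurrence. If $R$ is chromatically bad for $\cA_\ell(p)$, then some finite coloring has no monochromatic progression of length $\ell+1$ with difference in $p(R)\setminus\{0\}$.
\end{lemma}
\begin{proof}
For $(a)$, apply Furstenberg's correspondence principle to a color class of positive upper density, and use products of systems or of colorings.

For $(b)$, use the invariance of $\mu$, and the fact that for every system $T$ the product of $T$ with the identity on $|a|$ points is the $a$-th power of a system. For colorings, give $x$ the color of $\lfloor x/a\rfloor$.

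For $(c)$, note that $p$ has finitely many zeros, and that finitely many nonzero differences can be excluded by taking the product with a rotation on a large cyclic group, or with the coloring by residues.
\end{proof}

\subsection{The construction}
\begin{proof}[Proof of Theorem~\ref{T:D}]
Fix an irrational $\beta$, an enumeration $q_1,q_2,\ldots$ of $\bP$, and a sequence $\cP_1,\cP_2,\ldots$ in which every pattern occurs infinitely often. Put
$$
I_t=\{i\leq t\colon q_i\notin D(\cP_t)\},\qquad k_t=k(\cP_t,1/t).
$$
For $x\in\T^d$ let $\sigma(x)=\sum_j\cos2\pi x_j$. By the central limit theorem we can choose $d_t>250k_t$ so that
$$
\Omega_t=\{x\in\T^{d_t}\colon|\sigma(x)|>k_t+1\}
$$
has measure at least $1-2^{-t-1}$.

We construct inductively finite sets $F_t\subset t\N$ and vectors $\alpha_{t,i},\alpha'_{t,i}\in\Q^{d_t}$, for $i\in I_t$, with these properties:
\begin{enumerate}
\item $F_t$ is $1/t$-good for $\cP_t$. If $\cP_t=\cA_\ell(p)$, then $\|p(n)^{\ell+1}\beta\|\geq1/4$ for all $n\in F_t$.
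\item If $n\in F_t$, then $q_i(n)\alpha_{t,i}\in U(d_t,k_t)$ and $q_i(n)\alpha'_{t,i}\in U'(d_t)$ modulo $1$.
\item Both $|y\alpha_{t,i}|_1$ and $|y\alpha'_{t,i}|_1$ are less than $2^{-t}/100$, for $y=1$ and for $y=q_i(n)$ with $n\in F_1\cup\cdots\cup F_{t-1}$.
\item If $n\in F_{t'}$ with $t'>t$, then $q_i(n)\alpha_{t,i}$ and $q_i(n)\alpha'_{t,i}$ are integer vectors.
\end{enumerate}

At stage $t$, first choose real vectors satisfying (3) whose coordinates, together with $1$ and $\beta$, are rationally independent. Let $M$ be a common multiple of $t$ and of the denominators of all the earlier vectors. Apply Proposition~\ref{P:main} to the product, over $i\in I_t$, of the sets $U(d_t,k_t)\times U'(d_t)$. Passing to a finite subset, we get $F_t\subset M\N$ satisfying (1) and (2). Now (2) and (3) are finitely many open conditions, so they survive when we replace the vectors by nearby rational ones. Property (4) follows from the choice of $M$ at later stages, since $n$ divides $q_i(n)$.

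Define $R_\cP=\bigcup_{t\colon\cP_t=\cP}F_t$. Part $(i)$ follows from (1) and the inclusion $F_t\subset t\N$.

For $(iii)$, partition $\T$ into arcs of length $2^{-\ell-3}$, and color $x$ by the arc containing $x^{\ell+1}\beta/(\ell+1)!$. The $(\ell+1)$-th difference of this function with step $y$ is $y^{\ell+1}\beta$. So if $x,x+y,\ldots,x+(\ell+1)y$ have the same color, then $\|y^{\ell+1}\beta\|\leq1/8$. By (1), this excludes $y=p(n)$ for every $n\in R_\cP$.

For $(ii)$, let $q=q_i$, $\Theta=\{t\colon i\in I_t\}$ and $S=\bigcup_{t\in\Theta}F_t$. Since $S_q\setminus S$ is finite, it is enough to deal with $S$. We drop the index $i$ from the vectors.

{\it The set $S$ is bad for $\{0,q\}$.} Let $\Theta'\subset\Theta$ be finite, and let $T$ be the rotation by $(\alpha_t)_{t\in\Theta'}$ on $\prod_{t\in\Theta'}\T^{d_t}$. The set $\prod_{t\in\Theta'}\Omega_t$ has measure at least $1/2$. So it has a subset $A$ of measure at least $1/4$ on which $\prod_{t\in\Theta'}\sigma(x_t)$ has constant sign.

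Suppose that $x$ and $x'=T^{q(n)}x$ both lie in $A$, where $n\in F_t$ and $t\in\Theta'$. By (2),
$$
|\sigma(x_t)+\sigma(x'_t)|\leq2k_t+2\pi/10,
$$
so $\sigma(x_t)$ and $\sigma(x_t')$ have opposite signs. For every other $t'\in\Theta'$, properties (3) and (4) give $|\sigma(x_{t'})-\sigma(x'_{t'})|<1$, so these two numbers have the same sign. Hence the product changes sign, a contradiction. It follows that no finite subset of $S$ is $1/4$-good for $\{0,q\}$, and so $S$ is bad.

{\it The set $S$ is chromatically bad for $\{0,q,2q\}$.} List the coordinates of the vectors $\alpha'_t$, $t\in\Theta$, as $\theta_1,\theta_2,\ldots$. By (3) we have $\sum_j|\theta_j|<\infty$. Following Alweiss, we define
$$
\Psi(x)=\sum_j(e(x\theta_j)-1),\qquad x\in\Z.
$$
Then
$$
\Psi(x)-2\Psi(x+y)+\Psi(x+2y)=\sum_je(x\theta_j)(1-e(y\theta_j))^2,
$$
and the $j$-th term has modulus $4\sin^2(\pi y\theta_j)$.

Let $y=q(n)$ with $n\in S$. By (2), (3) and (4), one term has modulus between $3.9$ and $4$, and the moduli of the others add up to at most $4\pi^2\cdot2\cdot10^{-3}<0.1$. So the sum has modulus in $[3,5]$, and its distance from the lattice $8\Z^2\subset\mathbb C$ is at least $3$.

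Partition $\mathbb C/8\Z^2$ into squares of side $1/2$, and color $x$ by the square containing $\Psi(x)$. If $x,x+y,x+2y$ had the same color, the sum would be within $\sqrt2$ of the lattice. This completes the proof.
\end{proof}

\subsection{Consequences}
\begin{proof}[Proof of Theorem A$'$]
Let $\bP_0$ be the set of primitive polynomials in $\bP$ with positive leading coefficient, and put
$$
R=\bigcup_{p\in\bP_0}\ \bigcup_{1\leq j\leq L(p)}R_{\cA_j(p)},
$$
where $j$ runs over integers. Write a given $q\in\bP$ as $ap$, with $p\in\bP_0$ and $a\in\Z$. If $\ell\leq L(p)$, then $R$ is good for $\cA_\ell(q)$, by Theorem~\ref{T:D}$(i)$ and Lemma~\ref{L:easy}$(b)$.

If $\ell>L(p)$, then $R$ is contained in the union of $S_q$ and the finitely many sets $R_{\cA_j(p)}$ with $j<\ell$. By Theorem~\ref{T:D} and Lemma~\ref{L:easy}, each of these sets is bad for $\cA_\ell(q)$, and chromatically bad if $\ell\geq2$. The result follows from Lemma~\ref{L:easy}$(a)$ and $(c)$.
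\end{proof}

\begin{corollary}\label{C:dir}
Let $\fG$ be a collection of patterns. The set $\bigcup_{\cP\in\fG}R_\cP$ is good for every member of $\fG$. It is bad for every pattern $\cQ$ such that $D(\cQ)\not\subset D(\cP)$ for all $\cP\in\fG$.
\end{corollary}
\begin{proof}
For such a $\cQ$, the set is covered by the finitely many sets $S_{q-q'}$ with distinct $q,q'\in\cQ$. Each of them is bad for $\cQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Let $\cP^{(k)}=\{p(n^k)\colon p\in\cP\}$, so that $R^k$ is good for $\cP$ exactly when $R$ is good for $\cP^{(k)}$. The largest degree in $D(\cP^{(k)})$ is strictly increasing in $k$, and so is the smallest order of vanishing at $0$. Hence $D(\cP^{(k)})\not\subset D(\cP^{(j)})$ whenever $j\neq k$. Apply Corollary~\ref{C:dir} to $\fG=\{\cP^{(j)}\colon j\in E\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
By Corollary~\ref{C:dir} and Lemma~\ref{L:easy}, it suffices to show that if $\cP,\cQ$ are independent and $D(\cQ)\subset D(\cP)$, then $\cQ\subset c(\cP-p)$ for some $c$ and $p$.

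Every element of the span of $\cP$ is uniquely a combination of $p_0,\ldots,p_m$ whose coefficients sum to zero. Elements of $D(\cP)$ have exactly two nonzero coefficients, so we can attach to each nonzero $q\in\cQ$ an edge on $\{0,\ldots,m\}$. Since $\cQ$ is independent, these edges are distinct and contain no triangle. Since $q-q'\in D(\cP)$, any two of them share a vertex, and the coefficients of $q$ and $q'$ at that vertex agree. Therefore all the edges contain one vertex $a$, with a common coefficient $-c$, and $\cQ\subset c(\cP-p_a)$.
\end{proof}

\section{Proof of the recurrence result}\label{S:proof}

\subsection{Two lemmas on seminorms}
In this subsection $X=G/\Gamma$ is a nilmanifold with $G$ connected, $\mu$ is its Haar measure, and $b\in G$ acts ergodically. All seminorms are those of $T_b$.

\begin{lemma}\label{L:CS}
Let $\nu$ be a probability measure on $X^{m+1}$. Suppose that $\nu$ is invariant under a subgroup of $G^{m+1}$ whose projection to every pair of coordinates is all of $G\times G$. Then the marginals of $\nu$ equal $\mu$, and for Borel functions $f_0,\ldots,f_m\colon X\to[-1,1]$ we have
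$$
\Big|\int\prod_{j=0}^mf_j(x_j)\,d\nu\Big|\leq\min_j\nnorm{f_j}_m.
$$
\end{lemma}
\begin{proof}
The marginals are $G$-invariant, so they equal $\mu$. By symmetry it suffices to prove, by induction on $t=1,\ldots,m$, that $|\int\prod_{j=0}^tf_j(x_j)\,d\nu|\leq\nnorm{f_0}_t$.

Choose $h$ in the subgroup such that $h_0=b$ and $h_t$ is the identity, and put $\Psi=\prod_{j<t}f_j(x_j)$. The function $f_t(x_t)$ is $h$-invariant. So, by the Cauchy--Schwarz inequality and the mean ergodic theorem, the square of our integral is at most
$$
\E_n\int\Psi\cdot(\Psi\circ h^n)\,d\nu.
$$
For $t=1$ this equals $(\int f_0\,d\mu)^2$. For $t>1$, the induction hypothesis bounds the $n$-th term by $\nnorm{f_0\cdot T_b^nf_0}_{t-1}$, and H\"older's inequality bounds the average by $\nnorm{f_0}_t^2$.
\end{proof}

The next lemma is the source of all uniformity in the dimension. It is close in spirit to the inverse theorem on nilmanifolds of Candela and Szegedy (\cite{CS}). A passage from Theorem~\ref{T:GTZ} to ergodic inverse theorems appears in \cite{Tao}.

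\begin{lemma}\label{L:codim}
For $m\in\N$ and $\varepsilon>0$ there is $C=C(m,\varepsilon)\in\N$, independent of $X$ and $b$, with the following property. For every Borel $f\colon X\to[0,1]$ there are a closed subgroup $J\leq G$ of codimension at most $C$ and a $J$-invariant function $f'\colon X\to[0,1]$ such that $\nnorm{f-f'}_m\leq\varepsilon$.
\end{lemma}
Invariance is meant in $L^2(\mu)$. We write $\cI_J$ for the $\sigma$-algebra of $J$-invariant sets.
\begin{proof}
We may assume that $m\geq2$. Take $c$, $Y=G_Y/\Gamma_Y$, $S$ and $\mathcal F$ from Theorem~\ref{T:GTZ}. We claim that if $\phi\colon X\to[-1,1]$ satisfies $\nnorm\phi_m>\varepsilon$, then
\begin{equation}\label{E:inv}
\|\E(\phi|\cI_J)\|_{L^2}\geq c/2
\end{equation}
for some closed subgroup $J$ of codimension at most $\dim Y$. By approximation in $L^{2^m}$, it suffices to prove this for continuous $\phi$, with $c$ in place of $c/2$.

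The integral over $x\in X$ of $\|n\mapsto\phi(b^nx)\|_{U^m[N]}^{2^m}$ is the average of the numbers \eqref{E:cube}, with $f=\phi$, with weights proportional to $\max(N-|h|_1,0)$. Up to an error $o(1)$ in $\ell^1$, these weights are a convex combination of uniform measures on cubes of side $\lfloor\sqrt N\rfloor$. So the integral tends to $\nnorm\phi_m^{2^m}$. Hence for all large $N$ there are $x_N\in X$, $y_N\in Y$ and $\Phi_N\in\mathcal F$ with
$$
\Big|\frac1N\sum_{n=1}^N\phi(b^nx_N)\Phi_N(S^ny_N)\Big|\geq c.
$$
Along a subsequence, $\Phi_N$ converges uniformly to some $\Phi$, and the empirical measures of these orbits converge to a $T_b\times S$-invariant measure. Some ergodic component $\rho$ of the limit satisfies $|\int\phi(x)\Phi(y)\,d\rho|\geq c$. By unique ergodicity, the first marginal of $\rho$ is $\mu$.

The measure $\rho$ is invariant under a closed connected subgroup $H\leq G\times G_Y$, and is supported on finitely many orbits of $H$. Since it projects to $\mu$, we have $\dim H\geq\dim G$. Identify the kernel of the projection $H\to G_Y$ with a closed subgroup $J\leq G$. Then $\dim J\geq\dim G-\dim Y$. The action of $J$ on the first coordinate preserves $\rho$ and the function $\Phi(y)$. Thus $\psi(x)=\E_\rho(\Phi(y)\,|\,x)$ is $J$-invariant, $|\psi|\leq1$, and $|\int\phi\psi\,d\mu|\geq c$. This proves the claim.

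We finish with the usual energy increment. Start from $J_0=G$, and put $f_i=\E(f|\cI_{J_i})$. If $\nnorm{f-f_i}_m>\varepsilon$, apply the claim to $f-f_i$ and set $J_{i+1}=J_i\cap J$. By \eqref{E:inv} we have $\|f_{i+1}-f_i\|_{L^2}\geq c/2$. These increments are orthogonal, so the process stops after at most $4/c^2$ steps. Each step increases the codimension by at most $\dim Y$.
\end{proof}

\subsection{An orthogonality lemma}
This lemma is needed only for the extra condition imposed when $\cP=\cA_\ell(p)$. Its proof is the reduction to affine maps used in \cite[Section~5.2]{FLW2}.

\begin{lemma}\label{L:orth}
Let $(Y,S)$ be an $\ell$-step nilsystem, $y\in Y$ and $\Phi\in C(Y)$. Let $p\in\Z[n]$ be nonconstant, and let $Q\in\R[n]$ have an irrational coefficient in some degree greater than $\ell\deg p$. Then $\E_n\,e(Q(n))\Phi(S^{p(n)}y)=0$.
\end{lemma}
\begin{proof}
Let $a$ be the number of connected components of the orbit closure of $y$, and split $n$ into residue classes modulo $a$. We have $p(an+i)=p(i)+a\tilde p(n)$, with $\tilde p\in\Z[n]$ of the same degree as $p$, and $Q(an+i)$ satisfies the same hypothesis as $Q$. So we may assume that $Y$ is connected and $S$ is minimal.

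It suffices to show that $(S^{p(n)}y,Q(n))$ is equidistributed in $Y\times\T$. By Theorems~\ref{T:L}$(ii)$ and~\ref{T:FK}, we may assume that $Y$ is a torus and $Sx=Ax+x'$ with $(A-I)^\ell=0$. For each character $\chi$ of $Y$ we then have $\chi(S^ny)=e(Q_\chi(n))$, where $\deg Q_\chi\leq\ell$. If $\chi$ is nontrivial, this sequence is dense in the circle, so $Q_\chi$ has an irrational nonconstant coefficient. It follows that $Q_\chi\circ p+jQ$ has an irrational nonconstant coefficient unless $\chi$ is trivial and $j=0$. Weyl's theorem completes the proof.
\end{proof}

\subsection{Recurrence on nilmanifolds}
\begin{proposition}\label{P:nil}
For $m,s\in\N$ and $\delta>0$ there are $k\in\N$ and $\gamma>0$ with the following property. Let $\cP=\{p_0,\ldots,p_m\}$ be a pattern, and suppose that $s=\ell$ if $\cP=\cA_\ell(p)$. Define $B$ as in Proposition~\ref{P:main}, with $U$ a $k$-blocking set. Let $(X',T)$ be an ergodic $s$-step nilsystem whose number of connected components divides $M$. Let $X$ be one component, with normalized Haar measure $\mu$, and let $f\colon X\to[0,1]$ be continuous with $\int f\,d\mu\geq\delta$. Then the set of $n\in B$ for which
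$$
c(n):=\int_X\prod_{j=0}^mf(T^{p_j(n)}x)\,d\mu(x)>\gamma
$$
has positive upper density.
\end{proposition}
\begin{proof}
Let $K$ and $\gamma_0$ be given by Corollary~\ref{C:nil} of the Appendix for $m,s,\delta$. Set
$$
\gamma=\gamma_0/4,\qquad\varepsilon=\gamma/(m+1),\qquad k=(m+1)C(m,\varepsilon).
$$
Write $X=G/\Gamma$, where $G$ is the universal cover of the identity component of the group defining $X'$, and let $o=\Gamma$ be the base point.

\smallskip
{\bf Step 1: a homogeneous joining.} Let $P(n)=(q_a(n)\alpha_a)_{a\leq d}\in\T^d$ and
$$
z(x,n)=\big(T^{p_0(n)}x,\ldots,T^{p_m(n)}x,P(n)\big).
$$
Apply Theorem~\ref{T:L}$(i)$ to the sequence $(l,n)\mapsto z(T^lo,n)$. We get a multiple $r$ of $M$ such that $z(T^{rl}o,rn)$ is well distributed in a closed orbit
$$
W=Hz_0\subset X^{m+1}\times\T^d,\qquad z_0=(o,\ldots,o,0),
$$
of a closed connected subgroup $H\leq G^{m+1}\times\R^d$. Let $\lambda$ be the Haar measure of $W$. The map $T^r$ is uniquely ergodic on $X$. Hence $z(x,rn)\in W$ for all $x\in X$ and $n\in\Z$, and averaging first in $l$ gives
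\begin{equation}\label{E:lambda}
\int\Phi\,d\lambda=\E_n\int_X\Phi(z(x,rn))\,d\mu(x),\qquad\Phi\in C(W).
\end{equation}

\smallskip
{\bf Step 2: pairwise independence.} We claim that for $i\neq j$ the projection of $H$ to the coordinates $i$, $j$ and $\R^d$ is all of $G\times G\times\R^d$. This is the only place where we use that $q_a\notin D(\cP)$.

Put $w=p_i-p_j$. If $\xi\in\Z^d\setminus\{0\}$ and $\theta\in\R$, then
\begin{equation}\label{E:irr}
\theta w+\sum_a\xi_a\alpha_aq_a\notin\Q[n].
\end{equation}
To see this, pick $a_0$ with $\xi_{a_0}\neq0$. Since $q_{a_0}$ is not proportional to $w$, there is a linear functional $\Lambda$ on $\R[n]$, rational on $\Q[n]$, with $\Lambda(w)=0$ and $\Lambda(q_{a_0})=1$. If \eqref{E:irr} failed, then $\sum_a\xi_a\Lambda(q_a)\alpha_a$ would be rational, contrary to the rational independence.

Let $\phi,\phi'\in C(X)$ and $\xi\in\Z^d$. By \eqref{E:lambda} and the spectral theorem for $T^r$, there is a complex measure $\nu$ on $\T$ such that
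$$
\int\phi(x_i)\phi'(x_j)e(\xi\cdot u)\,d\lambda=\E_n\int_\T e\big(\theta w(rn)/r+\xi\cdot P(rn)\big)\,d\nu(\theta).
$$
All powers of $T^r$ are ergodic on $X$. So $\nu$ has no atom at a nonzero rational point, and $\nu(\{0\})=\int\phi\,d\mu\int\phi'\,d\mu$. By Weyl's theorem and \eqref{E:irr}, the right side is $0$ for $\xi\neq0$ and $\nu(\{0\})$ for $\xi=0$.

Thus $\lambda$ projects to the Haar measure of $X\times X\times\T^d$, and the projection of $H$ acts transitively on this nilmanifold. By Sard's theorem this projection has full dimension. Since $G\times G\times\R^d$ is connected, the claim follows.

\smallskip
{\bf Step 3: the fibers.} Let $\tau\colon H\to\R^d$ be the last projection, which is onto, and let $H'=\ker\tau$. The group $H'$ is connected, because $H$ is connected and $\R^d$ is simply connected. By Step 2, it projects onto $G\times G$ in every pair of coordinates.

Let $\Delta$ be the stabilizer of $z_0$ in $H$. Then $\tau(\Delta)\subset\Z^d$ is cocompact in $\R^d$, so $Z=\R^d/\tau(\Delta)$ is a finite cover of $\T^d$. The fibers of the continuous map
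$$
\pi\colon W\to Z,\qquad\pi(hz_0)=\tau(h),
$$
are exactly the orbits of $H'$. Let $\lambda_v$ be the unique $H'$-invariant probability measure on $\pi^{-1}(v)$. As $H'$ is normal in $H$, we have $h_*\lambda_v=\lambda_{v+\tau(h)}$ for $h\in H$. It follows that $\lambda=\int_Z\lambda_v\,dv$, and that
$$
F(v)=\int\prod_{j=0}^mf(x_j)\,d\lambda_v
$$
is continuous on $Z$. We also regard $F$ as a function on $\R^d$.

For fixed $n$, the continuous map $x\mapsto\pi(z(x,rn))$ takes values in the finite set of points above $P(rn)$. Since $X$ is connected, it is a constant, which we call $\tilde P(n)$. In particular $\tilde P(0)=0$, so the fiber $\pi^{-1}(0)$ contains $(x,\ldots,x,0)$ for every $x\in X$.

\smallskip
{\bf Step 4: $F(0)\geq4\gamma$.} Choose $h=(h_0,\ldots,h_m,0)\in H'$ acting ergodically on the connected nilmanifold $\pi^{-1}(0)$. Every power $h^i$, $i\geq1$, is uniquely ergodic there. Start its orbit at $(x,\ldots,x,0)$, integrate in $x$, and average over $i\leq K$. We obtain
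$$
F(0)=\E_n\ \frac1K\sum_{i=1}^K\int_X\prod_{j=0}^mf(h_j^{ni}x)\,d\mu(x).
$$
For each $n$, Corollary~\ref{C:nil} applies to the translations by $h_0^n,\ldots,h_m^n$. Hence $F(0)\geq\gamma_0=4\gamma$.

\smallskip
{\bf Step 5: $F\geq2\gamma$ on a subspace of codimension at most $k$.} Fix $b\in G$ acting ergodically on $X$, and let $J$ and $f'$ be given by Lemma~\ref{L:codim} for $f$, $m$ and $\varepsilon$. Define $F'$ like $F$, with $f'$ in place of $f$. Each $\lambda_v$ is an $H'$-invariant measure on a copy of $X^{m+1}$, so Lemma~\ref{L:CS} applies to it. Replacing $f$ by $f'$ one coordinate at a time, we get
$$
|F(v)-F'(v)|\leq(m+1)\varepsilon=\gamma\quad\text{for every }v.
$$

The group $H_J=H\cap(J^{m+1}\times\R^d)$ has codimension at most $k$ in $H$. Since $\tau$ is onto, the image under $\tau$ of the identity component of $H_J$ is a linear subspace $V\subset\R^d$ of codimension at most $k$. Let $v\in V$, and write $v=\tau(h)$ with $h\in H_J$. The function $f'$ is $J$-invariant and the marginals of $\lambda_0$ equal $\mu$, so
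$$
F'(v)=\int\prod_{j=0}^mf'(h_jx_j)\,d\lambda_0=F'(0).
$$
Therefore $F(v)\geq F(0)-2\gamma\geq2\gamma$.

\smallskip
{\bf Step 6: conclusion.} Since $U$ is $k$-blocking, some $v\in V$ projects into $U$. So there is a nonzero continuous function $g\geq0$ on $Z$ whose support projects into $U$ and lies in $\{F>\gamma\}$. Apply \eqref{E:lambda} to $\Phi=(g\circ\pi)\cdot(\prod_jf(x_j)-\gamma)$. This gives
\begin{equation}\label{E:pos}
\E_n\,g(\tilde P(n))\big(c(rn)-\gamma\big)=\int_Zg\cdot(F-\gamma)\,dv>0.
\end{equation}
Thus the set of $n$ with $P(rn)\in U$ and $c(rn)>\gamma$ has positive upper density. This finishes the proof unless $\cP=\cA_\ell(p)$.

In the remaining case, order $\cP$ so that $p_j=jp$. We claim that for every nonzero integer $i$ and every $\Phi\in C(W)$,
\begin{equation}\label{E:twist}
\E_n\,e\big(ip(rn)^{\ell+1}\beta\big)\int_X\Phi(z(x,rn))\,d\mu(x)=0.
\end{equation}
By the Tietze and Stone--Weierstrass theorems, we may take $\Phi$ to be the product of a continuous function on $(X')^{\ell+1}$ and a character $e(\xi\cdot u)$. The polynomial $ip(rn)^{\ell+1}\beta+\xi\cdot P(rn)$ has an irrational coefficient in degree $(\ell+1)\deg p$, since $1,\beta,\alpha_1,\ldots,\alpha_d$ are rationally independent. For each $x$, apply Lemma~\ref{L:orth} to the $\ell$-step nilsystem $T^0\times T\times\cdots\times T^\ell$, the point $(x,\ldots,x)$ and the polynomial $p(rn)$. Bounded convergence then gives \eqref{E:twist}.

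Let $\psi\geq0$ be continuous on $\T$, with integral $1$ and support in $[1/4,3/4]$. By \eqref{E:twist} and approximation by trigonometric polynomials, inserting the factor $\psi(p(rn)^{\ell+1}\beta)$ does not change the average in \eqref{E:pos}. The result follows as before.
\end{proof}

\subsection{General systems}
\begin{proof}[Proof of Proposition~\ref{P:main}]
Let $s$ be given by Theorem~\ref{T:char}, with $s=\ell$ if $\cP=\cA_\ell(p)$. Let $k$ and $\gamma$ be given by Proposition~\ref{P:nil} for $m$, $s$ and $\delta/2$.

Consider a system and a set $A$ with $\mu(A)\geq\delta$. Passing to the factor generated by $A$, we may assume that the space is a Lebesgue space. The ergodic components that give $A$ measure at least $\delta$ form a set of positive measure, and $B$ is countable. So we may also assume that the system is ergodic.

Put $f=\E({\bf 1}_A|\cZ_s)$ and $\varepsilon=\gamma/(2m+2)$, and choose $\eta>0$ with $\eta+\eta/\varepsilon\leq\delta/2$. There are an ergodic $s$-step nilsystem $X'$, which is a factor of our system, and a continuous $f'\colon X'\to[0,1]$ with $\|f-f'\|_{L^1(\mu)}\leq\eta$. Let $X'$ have $t$ components, and let $\mu_1,\ldots,\mu_t$ be the normalized restrictions of $\mu$ to their preimages. The average over $i$ of
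$$
\int f'\,d\mu_i-\frac1\varepsilon\int|f-f'|\,d\mu_i
$$
is at least $\delta/2$. So for some $i$ we have both $\int f'\,d\mu_i\geq\delta/2$ and $\int|f-f'|\,d\mu_i\leq\varepsilon$.

Replacing $M$ by $tM$ only makes $B$ smaller. After this replacement, $T^{p_j(n)}$ preserves $\mu_i$ for all $n\in B$. By Proposition~\ref{P:nil}, on a subset of $B$ of positive upper density we have
$$
\int\prod_jT^{p_j(n)}f\,d\mu\geq\frac1t\Big(\int\prod_jT^{p_j(n)}f'\,d\mu_i-(m+1)\varepsilon\Big)>\frac\gamma{2t}.
$$
By Theorem~\ref{T:char}, some $n$ in this subset satisfies \eqref{E:rec}.
\end{proof}

\subsection{Related results and questions}
We point out two things that we do not prove. First, the chromatic assertion of Theorem~\ref{T:A} omits $\ell=1$. If it held for $\ell=1$ with $L(1)=2$ and $L(2)=0$, then $R^2$ would be a set of recurrence for all rotations on tori but not a set of topological recurrence. This would answer Katznelson's question (\cite{Ka}) in the negative.

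Second, Theorem~\ref{T:C} is restricted to independent patterns. Corollary~\ref{C:dir} separates $\cQ$ from $\cP$ whenever $\cQ$ has a direction that $\cP$ lacks, and Theorem~\ref{T:D}$(iii)$ separates progressions of different lengths. Neither applies in the following case.

\begin{question}
Is every set that is good for $\{0,n,2n\}$ also good for $\{0,n,3n\}$?
\end{question}

\section{Appendix: Uniformity for multiple recurrence}

The compactness principle below is well known in various forms; see \cite{BHMP} and \cite[Appendix]{FLW2}.

\begin{lemma}\label{L:compact}
Let $(E_n)_{n\in B}$ be a family of finite subsets of a countable group $\mathbb G$, and let $\delta>0$. Suppose that for every probability preserving action of $\mathbb G$ and every $A$ with $\mu(A)\geq\delta$, some $n\in B$ satisfies $\mu(\bigcap_{g\in E_n}g^{-1}A)>0$. Then there are a finite set $F\subset B$ and $\eta>0$ such that, for every such action and every such $A$, some $n\in F$ satisfies $\mu(\bigcap_{g\in E_n}g^{-1}A)>\eta$.
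\end{lemma}
\begin{proof}
The equivariant map $x\mapsto({\bf 1}_A(gx))_{g\in\mathbb G}$ reduces the problem to shift-invariant measures $\nu$ on $\{0,1\}^{\mathbb G}$, with $A$ the cylinder $\{\omega\colon\omega_{\mathrm{id}}=1\}$. Those with $\nu(A)\geq\delta$ form a weak-$*$ compact set. By hypothesis, this set is covered by the open sets
$$
\big\{\nu\colon\nu(\omega_g=1\text{ for all }g\in E_n)>1/j\big\},\qquad n\in B,\ j\in\N.
$$
Take a finite subcover.
\end{proof}

\begin{corollary}\label{C:nil}
For $m,s\in\N$ and $\delta>0$ there are $K\in\N$ and $\gamma_0>0$ with the following property. Let $T_0,\ldots,T_m$ be invertible measure preserving maps of a probability space that generate a nilpotent group of step at most $s$. If $0\leq f\leq1$ and $\int f\,d\mu\geq\delta$, then
$$
\frac1K\sum_{i=1}^K\int\prod_{j=0}^mf\circ T_j^i\,d\mu\geq\gamma_0.
$$
\end{corollary}
\begin{proof}
Leibman's nilpotent recurrence theorem (\cite{L1}) states, in particular, that for such maps and every $A$ of positive measure there is $i\in\N$ with $\mu(\bigcap_jT_j^{-i}A)>0$. Apply Lemma~\ref{L:compact}, with $\delta/2$ in place of $\delta$, to the free $s$-step nilpotent group on $m+1$ generators. The set $A=\{f\geq\delta/2\}$ has measure at least $\delta/2$, so we can take $K=\max F$ and $\gamma_0=(\delta/2)^{m+1}\eta/K$.
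\end{proof}

\end{document}
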